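\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:sharp}}
\newtheorem*{thmC}{Theorem \ref{thm:loops}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\sT}{\mathsf T}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Th}{\operatorname{Th}}
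\newcommand{\cof}{\operatorname{cof}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\title[A genuine equivariant Cohen--Jones--Segal theorem]{A genuine equivariant Cohen--Jones--Segal theorem without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group act on a manifold $N$. We show that the flow category of every invariant Morse--Bott function, for every invariant metric, has framed Kuranishi charts, and that its geometric realization is $\Sigma^\infty N_+$ as a genuine equivariant spectrum. We assume no transversality and use no Borel construction. For every non-trivial group, we show that the same statement for smooth flow categories is false.

The theorem also holds for Palais--Smale functions of finite index on Hilbert manifolds, with group actions that are only continuous. As an application, the flow category of closed geodesics recovers the genuine $O(2)$-equivariant stable homotopy type of the free loop space.
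\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The construction of Cohen--Jones--Segal \cite{CJS} turns a framed flow category into a spectrum. Its test case is Morse theory, where the output should be the suspension spectrum of the manifold. C\^ot\'e--Kartal \cite{CK} extended the construction to flow categories whose objects are manifolds and which carry an action of a compact Lie group $G$. For a closed manifold $N$ they proved two versions of the test.
\begin{enumerate}
\item Without a group, the flow category of a Morse--Bott function and a transverse metric realizes $\Sigma^\infty N_+$, or any Thom spectrum $N^\nu$ \cite[Theorem 3.11]{CK}.
\item With a group, a flow category built on $EG\times N$ realizes $\Sigma^\infty(EG\times N)_+$ \cite[Theorem 4.6]{CK}.
\end{enumerate}
The second result gives the Borel homotopy type, whose geometric fixed points vanish for all non-trivial subgroups. They obtain the genuine homotopy type when an invariant Morse--Bott--Smale pair is given \cite[Proposition 4.7]{CK}. For a given function, however, there is often no such metric.

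Several later papers bear on this problem. Bonciocat \cite{Bo} gave a detailed account of (1) for generic pseudo-gradients. Bao--Lawson \cite{BL} and Bao--Huq--Ning \cite{BHN}, following Mayer \cite{Ma}, achieve equivariant transversality on closed manifolds after a $C^1$-small change of the function. This yields the genuine homotopy type through \cite[Proposition 4.7]{CK}, but it alters the critical set. Rezchikov \cite{Re} keeps the function and builds genuine spectra from virtually smooth flow categories. His groups are finite and his critical points are isolated, and he points out that circle actions would require a Morse--Bott version.

\subsection{A genuine equivariant Cohen--Jones--Segal theorem}
We remove both the transversality hypothesis in (1) and the Borel construction in (2), without changing the function or the metric. The tool is a \emph{framed Kuranishi flow category}. It presents each space of broken trajectories as the zero set of a section of an obstruction bundle, compatibly with breaking. If the sections are transverse, it is a smooth framed flow category.

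Let $N$ be a closed $G$-manifold. More generally, $N$ may be a complete Hilbert manifold, and then $f$ is required to be bounded below, Palais--Smale, and of finite index (Assumption \ref{assump}). Write $V_X$ for the index bundle of a critical manifold $X$. Our main result, combined with Proposition \ref{prop:category}, reads as follows.

\begin{thmA}
Let $G$ be any compact Lie group, $f$ any invariant Morse--Bott function, $g$ any invariant metric, and $\nu$ any $G$-bundle on $N$. The critical manifolds and broken trajectories of $(f,g)$ form a $G$-equivariant framed Kuranishi flow category $\cM^\nu_{f,g}$ with framing bundles $V_X\oplus\nu$. There is an equivalence of genuine $G$-spectra
\[ |\cM^\nu_{f,g}|\simeq N^\nu \]
which respects the filtrations by the value of $f$. In particular $|\cM^0_{f,g}|\simeq\Sigma^\infty N_+$.
\end{thmA}

Virtual bundles $\nu-\underline W$ are obtained by desuspending, and on a closed manifold every equivariant virtual bundle has this form. Smashing with $EG_+$ gives back the spectrum in (2).

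One might hope to prove this within the smooth framework of \cite{CK}, perhaps after replacing the spaces of trajectories by other manifolds. This is impossible.

\begin{thmB}
For every non-trivial compact Lie group $G$, there are a representation sphere $N$ and an invariant Morse--Bott function $f$ with the following property. No smooth framed $G$-equivariant flow category, with object space $\operatorname{crit}(f)$ and with the index bundles as framing bundles, realizes the genuine $G$-spectrum $\Sigma^\infty N_+$.
\end{thmB}

The charts also carry information that the underlying topological category lacks. Calle--Liu \cite{CL} show that without transversality its classifying space can have the wrong homotopy type.

\subsection{Closed geodesics and the Viterbo isomorphism}
Loop rotation acts continuously, but not smoothly, on the Hilbert manifold of loops. Our hypotheses are designed to allow this.

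\begin{thmC}
Let $Q^n$ be a closed Riemannian manifold with isometry group $I$, whose energy functional $E$ is Morse--Bott. The flow category $\cM_E$ of closed geodesics realizes $\Sigma^\infty\cL Q_+$ as a genuine $O(2)\times I$-spectrum. If $Q$ is stably framed, the spectral symplectic cohomology of \cite{CK} satisfies
\[ SH_S(T^*Q,\bS)\simeq ES^1_+\wedge\Sigma^n|\cM_E| \]
as a genuine $S^1$-spectrum.
\end{thmC}

Thus the spectrum in the equivariant Viterbo isomorphism of \cite{CK} is the free part of the realization of an $O(2)\times I$-equivariant flow category whose objects are the constant loops and the closed geodesics. Non-equivariant Morse models for $\cL Q$ appear in \cite{Co,Bl}. The Floer theory used in this comparison is entirely that of \cite{CK}. Our construction needs finite indices, so it does not apply to the Floer action functional itself.

\subsection{Method}
Every chart is a composite of three kinds of transversally defined pieces. These are an unstable manifold, the passage through one critical level, and a stable manifold. Failure of transversality appears only when the pieces are composed. The theorem therefore reduces to a statement about one critical level.

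Several ingredients are adapted from earlier work. Trajectory spaces are written as iterated fibre products in \cite{BFK,We}. Kuranishi flow categories appear in \cite{Re,AB}, and the use of the unperturbed section to define an equivariant map is taken from \cite{Re}. The closure of the graph of the flow is used as a homotopy by Harvey--Lawson \cite{HL} and Latschev \cite{Lat}. Framings are characterized by an extension property in \cite{Bo}, where the idea is credited to Abouzaid. The analysis in Section \ref{sec:gluing} is a form of the boundary value problem of Shilnikov and Deng \cite{De}.

\section{Kuranishi flow categories and their geometric realizations}\label{sec:cats}

\subsection{Conventions}
A \emph{Hilbert representation} is a separable real Hilbert space with a continuous orthogonal $G$-action. A \emph{representation}, without qualification, is finite dimensional. A \emph{$G$-manifold} is an invariant smooth submanifold of a Hilbert representation. A \emph{$G$-bundle} over it is a smooth invariant subbundle, of locally constant finite rank, of its product with a Hilbert representation.

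Each element of $G$ then acts smoothly, but the action map need only be continuous. By the theorems of Mostow--Palais and Segal, closed smooth $G$-manifolds and their equivariant vector bundles are examples. Except in Section \ref{sec:gluing}, all maps and homotopies are equivariant and all subsets are invariant. Appendix \ref{app} lists the standard tools (A1)--(A4) that we use.

A \emph{parameter space} $P$ is a product of a representation with finitely many copies of $[0,\infty)$ and $[0,1]$. For a $G$-bundle $\xi\to A$, put
\[ \Th(\xi;P)=(\xi\times P)\cup\{\infty\}, \]
where $(n,p)\to\infty$ if and only if $|n|+|p|\to\infty$. This is a metrizable, well-pointed $G$-space. For compact $A$ it is $A^\xi\wedge P^+$. In general it is $G$-homotopy equivalent to $A^\xi\wedge P^+$, by a radial map which collapses a neighbourhood of $\infty$.

When a map is applied to some coordinates, the remaining coordinates are carried along unchanged. Up to homotopy equivalence this is suspension. A \emph{stable equivalence} is a map which induces an equivalence of genuine suspension $G$-spectra.

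\subsection{Charts}
\begin{defn}
Let $\xi\to A$ and $\eta\to B$ be $G$-bundles, $P$ a parameter space and $R$ a representation. Let $Z$ be a locally closed subset of the zero section $A\times P\subset\xi\times P$. A \emph{chart}
\[ \phi:\xi\times P\dashrightarrow\eta\times R \]
with \emph{zero set} $Z$ is the germ along $Z$ of a smooth map with $\phi^{-1}(B\times0)=Z$.

Write $\ev$ for the component of $\phi$ in $B$. Then $\phi$ is a section of the \emph{obstruction bundle} $\ev^*\eta\oplus R$, and it has a linearization $D\phi$ along $Z$. The chart is \emph{regular} at $z\in Z$ if $D_z\phi$ is onto when restricted to the open face containing $z$. It is \emph{proper} if $Z$ is closed in $A\times P$ and has bounded image in $P$.
\end{defn}

Let $\phi':\eta\times P'\dashrightarrow\zeta\times R'$ be a second chart, with zero set $Z'$. The composite
\[ \phi'\phi:\xi\times P\times P'\dashrightarrow\zeta\times R'\times R \]
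is a chart. Since $Z'$ lies in the zero section of $\eta\times P'$, its zero set is $Z\times_BZ'$. Composites of proper charts are proper.

\begin{lem}\label{lem:fibre}
Suppose $\phi'$ is regular, and restrict both charts to open faces. Then $\ker D(\phi'\phi)=\ker D\phi\times_{TB}TZ'$. Moreover, $\phi'\phi$ is regular at $(z,z')$ if and only if $\phi$ is regular at $z$ and the maps $Z\to B\leftarrow Z'$ are transverse there.
\end{lem}
\begin{proof}
The chart $\phi'$ cuts out $Z'$ transversally. So $D(\phi'\phi)$ has the same kernel and cokernel as the derivative of $\phi\times\mathrm{id}_{P'}$ normal to $Z'\times0\subset\eta\times P'\times R$. This submanifold lies in $B\times P'\times0$, and the derivative normal to the latter is $D\phi$. Both claims follow.
\end{proof}

Regular charts come from framed submanifolds. Let $Z\subset A\times P$ be a neat submanifold with a smooth map $\ev:Z\to B$. A \emph{framing} is an isomorphism $\Phi$ from the normal bundle of $Z$ in $\xi\times P$ to $\ev^*\eta\oplus R$.

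\begin{lem}\label{lem:charts}
Let $P=U$ or $[0,1]\times U$, with $U$ a representation. Every smooth framing is induced by a regular chart with zero set $Z$ which extends $\ev$. If $P=U$, one may prescribe the extension of $\ev$. If $P=[0,1]\times U$, one may prescribe the chart on the two ends. Two charts inducing the same $(\ev|_Z,\Phi)$ are homotopic through such charts.
\end{lem}
\begin{proof}
Absorb $R$ into $\eta$, and write $\eta\subset\mathbb H\times\mathbb H'$ with $B\subset\mathbb H$. We look for a smooth map $(\phi_1,\phi_2)$ to $\mathbb H\times\mathbb H'$ such that $\phi_1=\ev$, $\phi_2=0$ and $d\phi_2=\Phi$ along $Z$. These conditions, and the prescribed values, are affine.

They have local solutions in coordinates $(z,y,\lambda)$ in which $Z=\{y=0\}$. For instance, near an end $\lambda=0$ with prescribed value $\phi^0$, take
\[ \phi^0(z,y)+\big(\ev(z,\lambda)-\ev(z,0),\ (\Phi_{z,\lambda}-\Phi_{z,0})y\big). \]
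Patch the local solutions and average, using (A2). Then retract $\phi_1$ to $B$ by (A1), and project $\phi_2$ orthogonally to the fibre of $\eta$. This does not change the data along $Z$. By the implicit function theorem, the zero set near $Z$ is $Z$. For the last claim, apply the same two projections to the straight line between two charts.
\end{proof}

The next lemma replaces the Pontryagin--Thom collapse. Let $Y$ be a metrizable $G$-space and $Z\subset Y$ a closed subset. Let $\phi$ be a germ along $Z$ of a continuous map to $\eta$, with zero set $Z$. A \emph{globalization} of $\phi$ is a map $\hat\phi:Y\to\Th(\eta)$ with the same germ and the same zero set.

\begin{lem}\label{lem:global}
If $Y_0\subset Y$ is closed, every globalization of $\phi|_{Y_0}$ extends to a globalization of $\phi$.
\end{lem}
\begin{proof}
Choose a closed neighbourhood $C$ of $Z$ on which $\phi$ is defined, has zero set $Z$, and agrees with the given map along $Y_0$. We must extend a map to $\Th(\eta)\setminus B$ from the closed subset $Y_1=(C\cup Y_0)\setminus Z$ to $Y\setminus Z$.

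Such a map is given by the function $r=1/|n|\geq0$ together with a map $\theta$ from $\{r>0\}$ to the sphere bundle of $\eta$. Extend $r$ by Tietze's theorem and averaging. Inside the new open set $\{r>0\}$, extend $\theta$ to a neighbourhood of $Y_1\cap\{r>0\}$ by (A3). Multiply $r$ by a cutoff function on $\{r>0\}$ which is supported in this neighbourhood and equals $1$ on $Y_1$. The resulting map is continuous also where it takes the value $\infty$, because the cutoff only decreases $r$.
\end{proof}

In particular, a proper chart has a based globalization $\Th(\xi;P)\to\Th(\eta;R)$, and homotopic proper charts have homotopic globalizations. A composite of globalizations is a globalization of the composite.

\subsection{Definition and the geometric realization}
\begin{defn}\label{def:cat}
A \emph{$G$-equivariant framed Kuranishi flow category} $\cM$ consists of the following data.
\begin{itemize}
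\item A finite or infinite sequence of closed finite dimensional $G$-manifolds $X_1,X_2,\dots$, with $G$-bundles $\xi_i\to X_i$ called the \emph{framing bundles}.
\item Representations $U_i$. We put $R_i=U_i\oplus\bR$ and, for $i>j$,
\[ P_{ij}=[0,\infty)^{i-j-1}\times U_i\times\dots\times U_{j+1},\qquad R_{ij}=R_i\oplus\dots\oplus R_{j+1}. \]
The coordinates on $[0,\infty)^{i-j-1}$ are called $\lambda_l$, for $j<l<i$.
\item Proper charts $\phi_{ij}:\xi_i\times P_{ij}\dashrightarrow\xi_j\times R_{ij}$ for $i>j$, such that
\begin{equation}\label{eq:assoc}
\phi_{ij}|_{\lambda_l=0}=\phi_{lj}\phi_{il}.
\end{equation}
\end{itemize}
The \emph{morphism space} $\cM(i,j)$ is the zero set of $\phi_{ij}$.
\end{defn}

The space $\cM(i,j)$ is compact and maps to $X_i$ and $X_j$. Its face $\lambda_l=0$ is $\cM(i,l)\times_{X_l}\cM(l,j)$. Its virtual tangent bundle is
\[ T(\xi_i\times P_{ij})-\xi_j-R_{ij}=T{X_i}+\xi_i-\xi_j-\underline\bR, \]
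which is the framing condition of \cite[Definition 2.4]{CK}.

By Lemma \ref{lem:global} and induction on $i-j$, there are based globalizations $\hat\phi_{ij}$ satisfying \eqref{eq:assoc}. Let $O_k=[0,\infty)^k$, with coordinates $\lambda_{k-1},\dots,\lambda_0$. Write $U_{\le k}=U_1\times\dots\times U_k$ and
\[ E_k=\Th(\xi_k;O_k\times U_{\le k}). \]
Define $C_0=*$, and obtain $C_k$ by attaching $E_k$ to $C_{k-1}\wedge S^{R_k}$ as follows. The face $\lambda_0=0$ goes to the base point. For $0<j<k$, the face $\lambda_j=0$ goes to $E_j\wedge S^{R_{kj}}$ by $\hat\phi_{kj}$. These prescriptions agree on overlaps by \eqref{eq:assoc}. The quotient of $C_k$ by $C_{k-1}\wedge S^{R_k}$ is $X_k^{\xi_k}\wedge S^{R_{k0}}$.

\begin{defn}
Put $|\cM|_k=\Sigma^{-R_{k0}}\Sigma^\infty C_k$. The \emph{geometric realization} of $\cM$ is the filtered genuine $G$-spectrum $|\cM|=\hocolim_k|\cM|_k$.
\end{defn}

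\begin{lem}\label{lem:indep}
Up to filtered equivalence, $|\cM|$ does not depend on the globalizations.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:global} inductively over $P_{ij}\times[0,1]$. This joins two choices by a family which satisfies \eqref{eq:assoc} at each time. Attach the spaces $E_k\wedge[0,1]_+$ along this family. The spaces $C_k$ for the two choices include into the result, and both inclusions are equivalences on all filtration quotients.
\end{proof}

\begin{rk}
The maps $\hat\phi_{ij}$ make $i\mapsto\Sigma^{-i}X_i^{\xi_i}$ a $\cJ$-module, and $C_k$ is its realization in the form given in \cite{CJS}. The bar construction of \cite{CK} maps to it by an equivalence on filtration quotients.

Suppose all charts are regular. Then the $\cM(i,j)$ are neatly embedded manifolds with corners, framed by $D\phi_{ij}$, and $\hat\phi_{ij}$ is a Pontryagin--Thom map for $\cM(i,j)$. Conversely, the collapse maps used in \cite{CK} are globalizations of regular charts. So this construction extends theirs.
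\end{rk}

\section{The Kuranishi flow category of a Morse--Bott function}\label{sec:morse}

\begin{assump}\label{assump}
$N$ is a $G$-manifold with a complete invariant Riemannian metric $g$. The function $f:N\to\bR$ is smooth, invariant, bounded below, and satisfies the Palais--Smale condition. Its critical set is a submanifold with finite dimensional components, the Hessian is invertible on the normal bundle, and all indices are finite.
\end{assump}

This holds for every invariant Morse--Bott function and every invariant metric on a closed $G$-manifold.

The negative gradient flow $\varphi_T$ exists for all $T\geq0$. The critical values form a discrete set $c_1<c_2<\cdots$, and the critical set $X_k$ at level $c_k$ is compact. Let $V_k\to X_k$ be the negative eigenbundle of the Hessian. Fix a $G$-bundle $\nu$ on $N$ and put $\xi_k=V_k\oplus\nu|_{X_k}$. Choose numbers
\[ c_k<a_k^-<a_k<b_k<c_{k+1}\qquad(k\geq0), \]
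where $c_0=-\infty$, and $c_{k+1}=\infty$ if $c_k$ is the last critical value. Put $Y_k=\{f<b_k\}$, so that $Y_0=\emptyset$.

\subsection{Passing one critical level}
Fix $k\geq1$. We write $X,V,\xi,c,Y$ for $X_k,V_k,\xi_k,c_k,Y_k$, and $a^-,a,b,Y'$ for $a^-_{k-1},a_{k-1},b_{k-1},Y_{k-1}$. Thus $a^-<a<b<c$ and $Y'=\{f<b\}$. Let $H$ be the Hessian operator along $X$, with eigenbundles
\[ TN|_X=TX\oplus V\oplus V^+. \]
Let $W^s$ be the stable set of $X$ in $Y$, and let $W^u$ be its unstable set in $\{f>a^-\}$. Write $\pi^s$ and $\pi^u$ for the limit maps to $X$.

We compactify time by $\lambda=1/(1+T)\in[0,1]$. Choose $m>0$ with $f+m-a\geq2$, and put $h(\lambda,q)=f(q)+m\lambda$. Define $\cF\subset Y\times[0,1]\times N$ by
\[ \cF=\{(p,\lambda,q):\lambda>0,\ q=\varphi_T(p),\ h(\lambda,q)>a^-\}\ \cup\ \{(p,0,q):(p,q)\in W^s\times_XW^u\}. \]
Its end $\cF_1$ at $\lambda=1$ is the diagonal of $Y$. Its end $\cF_0$ at $\lambda=0$ consists of once broken trajectories. Define $\overline W^u$ and $\overline\cF$ by allowing equality in $f>a^-$ and $h>a^-$.

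\begin{prop}\label{prop:gluing}
\begin{enumerate}
\item Every forward trajectory converges to a critical point. The set $W^s$ is a closed submanifold of $Y$, and $\overline W^u$ is a compact manifold with boundary. Along $X$ their tangent spaces are $TX\oplus V^+$ and $TX\oplus V$. The maps $\pi^s,\pi^u$ are smooth submersions, and the flow deformation retracts $W^s$ and $W^u$ onto $X$.
\item The set $\cF$ is a neat submanifold, and $\lambda$ is a submersion on it.
\item The projection $p:\overline\cF\to Y$ is proper.
\end{enumerate}
\end{prop}

The proof is deferred to Section \ref{sec:gluing}.

By the Peter--Weyl theorem, the identity of the ambient Hilbert representation is a strong limit of equivariant projections of finite rank. These converge in $C^1$ on the compact manifold $\overline W^u$, so one of them embeds it. Composing with a radial diffeomorphism onto a ball, we obtain a representation $U=U_k$ and a bounded smooth map $\rho:N\to U$ which embeds $\overline W^u$. Put $R=U\oplus\bR$.

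We regard $W^u$ as a submanifold of $X\times U$ through $(\pi^u,\rho)$. The map $(p,\lambda,q)\mapsto(p,\lambda,\rho(q))$ is injective and proper on $\overline\cF$. It is an immersion of finite codimension on $\cF$: for $\lambda>0$ its image is a graph, and at $\lambda=0$ we use that $\rho$ immerses $W^u$. So we may regard $\cF$ as a neat submanifold of $Y\times[0,1]\times U$.

\subsection{Framings}
Along $X$, write $J=d\rho$, and let $\Pi$ be the orthogonal projection of $U$ with kernel $JV$. Decompose tangent vectors as $\dot p=\dot p_X+\dot p_V+\dot p_+$, and let $n$ denote a vector in $\nu$. We construct three regular charts using Lemma \ref{lem:charts}. Continuous framings are smoothed by (A2).

\smallskip\noindent\emph{The stable manifold.} Take $\ev=\pi^s$ on $W^s$. Along $X$, use the framing
\[ (n,\dot p)\mapsto(\dot p_V,n). \]
It extends over $W^s$ by (A4). Extend $\ev$ by the normal projection to $W^s$ for the metric $g$, so that $d\ev(n,\dot p)=\dot p_X$ along $X$. We obtain a chart
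\[ \beta:\nu|_Y\dashrightarrow\xi\qquad\text{with zero set }W^s. \]

\smallskip\noindent\emph{The unstable manifold.} Let $\ev:W^u\to Y$ be the inclusion. Along $X$, use the framing
\[ (v,n,\dot x,\dot u)\mapsto\big(n,\ \Pi(\dot u-J\dot x)-Jv\big). \]
This map is onto. Its kernel is $\{v=0,\ n=0,\ \dot u-J\dot x\in JV\}=TW^u$. Extending it over $W^u$, we obtain a chart
\[ \omega:\xi\times U\dashrightarrow\nu|_Y\times U\qquad\text{with zero set }W^u. \]

\smallskip\noindent\emph{The flow.} On $\cF$ take $\ev=q$. The chart $\omega\beta$ is regular by Lemma \ref{lem:fibre}, and its zero set is $\cF_0$.

\begin{lem}\label{lem:framing}
There is a regular chart $\psi:\nu|_Y\times[0,1]\times U\dashrightarrow\nu|_Y\times U$ with zero set $\cF$, extending $\ev$, such that
\[ \psi|_{\lambda=0}=\omega\beta,\qquad\psi|_{\lambda=1}(n,u)=(n,u-\rho(p))\quad\text{for }n\in\nu_p. \]
\end{lem}
\begin{proof}
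The prescribed charts frame $\cF$ along $\cF_0$ and $\cF_1$. We first join these framings along the constant trajectories $X\times[0,1]\subset\cF$.

At time $T$, the slice of $\cF$ has tangent space $\{\dot u=Je^{-TH}\dot p\}$ there. Let $S_T$ be the automorphism of $U$ which equals $Je^{TH}J^{-1}$ on $JV$ and the identity on $(JV)^\perp$. Frame the slice by
\[ (n,\dot p,\dot u)\mapsto\big(n,\ S_T(\dot u-Je^{-TH}\dot p)\big)=\big(n,\ S_T(\dot u-J\dot p_X-Je^{-TH}\dot p_+)-J\dot p_V\big). \]
At $T=0$ this is the prescribed framing. As $T\to\infty$, we have $S_T\to\Pi$ and $e^{-TH}|_{V^+}\to0$. The limit is $(n,\Pi(\dot u-J\dot p_X)-J\dot p_V)$, which is $D(\omega\beta)$.

We now have a continuous framing along $\cA=\cF_0\cup(X\times[0,1])\cup\cF_1$. The space $\cA$ deformation retracts onto $\cF_1$, because $\cF_0$ deformation retracts onto $X$. The inclusion $\cF_1\subset\cF$ is also a homotopy equivalence: push off $\cF_0$ along a collar, then decrease $T$ to $0$, which increases $h$. By (A1), the inclusion $\cA\subset\cF$ is a cofibration. Hence $\cA$ is a deformation retract of $\cF$.

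By (A4) the framing extends over $\cF$, uniquely up to homotopy. Smooth it relative to the two ends and apply Lemma \ref{lem:charts}.
\end{proof}

Thus the framings are determined up to homotopy by the linearized flow along $X$ and by the identity map at time $0$.

\subsection{The flow category}
We add one equation to say where a trajectory stops. With a new parameter $\mu\in[0,\infty)$, define charts with target $\nu|_Y\times R$ by
\[ \alpha^+=(\omega,\ \mu+a-f\circ\ev),\qquad\gamma^+=(\psi,\ \mu+a-f\circ\ev-m\lambda). \]
Their zero sets are copies of $W^u\cap\{f\geq a\}$ and $\cF\cap\{h\geq a\}$. Both charts are proper, by Proposition \ref{prop:gluing} and because $f|_Y$ and $\rho$ are bounded.

Let $\alpha$ and $\gamma$ be their restrictions to $\mu=0$. On the zero sets of these restrictions we have $f\circ\ev\leq a$, so we may take $Y'$ as the base of the target. Also $\gamma$ has no zeros at $\lambda=1$, by the choice of $m$, so we may let $\lambda$ range over $[0,\infty)$. We have obtained proper charts
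\[ \alpha:\xi\times U\dashrightarrow\nu|_{Y'}\times R,\qquad\gamma:\nu|_Y\times[0,\infty)\times U\dashrightarrow\nu|_{Y'}\times R, \]
and they satisfy
\begin{equation}\label{eq:boundary}
\gamma|_{\lambda=0}=\alpha\beta,\qquad\gamma^+|_{\lambda=0}=\alpha^+\beta.
\end{equation}
The charts $\alpha$ and $\alpha^+$ are regular because $a$ is a regular value of $f|_{W^u}$. The chart $\gamma$ is regular for $\lambda>0$ because $\partial h/\partial T<0$, and for $\lambda=0$ by Lemma \ref{lem:fibre}.

Restore the index $k$, and for $i>j$ put
\[ \phi_{ij}=\beta_j\,\gamma_{j+1}\cdots\gamma_{i-1}\,\alpha_i. \]
By \eqref{eq:boundary}, these charts satisfy \eqref{eq:assoc}. They define a framed Kuranishi flow category $\cM=\cM^\nu_{f,g}$. The domain and the obstruction bundle of $\phi_{ij}$ are finite dimensional, even if $N$ is not.

\begin{prop}\label{prop:category}
The space $\cM(i,j)$ is the space of unparametrized broken trajectories from $X_i$ to $X_j$, and composition is concatenation. At an unbroken trajectory,
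\[ \ker D\phi_{ij}\cong\big(TW^u(X_i)\cap TW^s(X_j)\big)/\bR, \]
and $\phi_{ij}$ is regular exactly when the unstable and stable manifolds meet transversally along it. If $(f,g)$ is Morse--Bott--Smale, all the charts $\phi_{ij}$ are regular.
\end{prop}
\begin{proof}
A zero of $\phi_{ij}$ consists of a point $q_i\in W^u_i$ at level $a_{i-1}$ together with points $(q_{l+1},\lambda_l,q_l)\in\cF$ for the levels $j<l<i$. They satisfy $f(q_l)+m_l\lambda_l=a_{l-1}$ and $q_{j+1}\in W^s_j$. Concatenation gives a broken trajectory, which breaks at $X_l$ exactly when $\lambda_l=0$.

Conversely, a broken trajectory determines these points one after another. If $q_{l+1}$ flows to $X_l$, then $h\geq c_l>a_{l-1}$ at all finite times. So $\lambda_l=0$, and $q_l$ is the point where the next piece crosses the level $a_{l-1}$. Otherwise $h$ decreases strictly from a value above $a_{l-1}$ to a limit at most $c_{l-1}$, and there is exactly one solution.

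By the estimates \eqref{eq:decay} below, the image of the trajectory varies continuously in the Hausdorff metric. Since $\cM(i,j)$ is compact, the bijection is a homeomorphism.

For $\lambda_l>0$, the zero set of $\gamma_l$ is the graph of a map $p\mapsto\varphi_{T(p)}(p)$. Stable manifolds are invariant under the flow, so the statements about unbroken trajectories follow from Lemma \ref{lem:fibre}. In the Morse--Bott--Smale case, each space of unbroken trajectories is regular and submerses onto its source. Lemma \ref{lem:fibre} and \eqref{eq:assoc} then give regularity on all faces.
\end{proof}

\section{The genuine equivariant homotopy type via Morse--Bott theory}

\begin{thm}\label{thm:main}
Under Assumption \ref{assump}, and for all choices made in Section \ref{sec:morse}, there are equivalences of genuine $G$-spectra $\Sigma^\infty Y_k^\nu\simeq|\cM^\nu_{f,g}|_k$, compatible with the maps from level $k-1$ to level $k$. Consequently $|\cM^\nu_{f,g}|\simeq N^\nu$ as genuine $G$-spectra.
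\end{thm}

\subsection{One critical level}
We drop the index $k$ again. Write $Y''=\{f\leq a\}$, and $\sT(B)=\Th(\nu|_B;R)$ for $B\subset N$. The flow deformation retracts $Y'$ onto $Y''$.

Using Lemma \ref{lem:global}, choose based globalizations $\hat\alpha,\hat\beta,\hat\gamma$ such that
\[ \hat\beta=\infty\text{ over }\{f\leq b\},\qquad\hat\gamma|_{\lambda=0}=\hat\alpha\hat\beta,\qquad\hat\gamma=\infty\text{ for }\lambda\geq1. \]
Let
\[ K=\sT(Y')\cup_{\hat\alpha}\Th(\xi;[0,\infty)\times U) \]
be the mapping cone of $\hat\alpha$, with cone coordinate $\mu$. Let $L$ be the boundary of the quadrant $\{(\lambda,\mu)\}=[0,\infty)^2$. We identify $L$ with $\bR$ by $\mu-\lambda$. Define
\[ \Theta:\sT(Y)=\Th(\nu|_Y;L\times U)\longrightarrow K \]
to be $\hat\gamma$ on the ray $\mu=0$, and $\hat\beta$ on the ray $\lambda=0$. These agree at the corner.

\begin{prop}\label{prop:local}
The map $\Theta$ is a stable equivalence. It sends $\sT(Y'')$ into $\sT(Y')$, and this restriction is homotopic to the inclusion.
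\end{prop}
\begin{proof}
The inclusion $\Theta(\sT(Y''))\subset\sT(Y')$ holds because $\hat\beta=\infty$ over $Y''$. Extend $\hat\alpha$ to a globalization $\hat\alpha^+$ of $\alpha^+$. It defines a map $\Psi:K\to\sT(Y)$ which is the inclusion on $\sT(Y')$.

\smallskip\noindent\emph{Step 1: $\Psi\Theta$ is homotopic to the inclusion, as a map of pairs $(\sT(Y),\sT(Y''))\to(\sT(Y),\sT(Y'))$.}

Let $\mu_0=f+m-a\geq2$. Let $\chi:(0,\infty)\to\bR$ be an increasing homeomorphism which is the identity on $[1,\infty)$, and put $\chi(0)=\infty$. We globalize $\gamma^+$ on three faces:
\begin{itemize}
\item by $\hat\gamma$ on $\mu=0$;
\item by $\hat\alpha^+\hat\beta$ on $\lambda=0$;
\item by $(n,\mu,u)\mapsto(n,\ u-\rho(p),\ \chi(\mu)-\mu_0(p))$ on $\lambda=1$, where $n\in\nu_p$.
\end{itemize}
These maps have the correct germs and zero sets, by \eqref{eq:boundary} and Lemma \ref{lem:framing}. They agree at the corners.

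Over $Y''$ they take values in $\sT(Y')$. The zeros of $\gamma^+$ over $Y''$ also evaluate into $Y'$, since $f$ decreases along the flow. Apply Lemma \ref{lem:global} first over $Y''$ with target $\sT(Y')$, and then over $Y$ with target $\sT(Y)$. This gives a globalization $\hat\gamma^+$ which maps the part over $Y''$ into $\sT(Y')$.

For $(\lambda,\mu)\in L$ and $\tau\in[0,1]$, evaluate $\hat\gamma^+$ at $(\max(\lambda,\tau),\mu)$, taking the value $\infty$ when $\lambda\geq1$. This is a homotopy of maps of pairs. At $\tau=0$ it is $\Psi\Theta$. At $\tau=1$ it is the third map in the list on the ray $\lambda=0$, and is constant on the other ray.

Now scale the bounded functions $\rho$ and $\mu_0$ to zero. What remains is the identity smashed with a degree one map $L^+\to\bR^+$. This proves Step 1, and with it the last assertion of the proposition.

\smallskip\noindent\emph{Step 2: the map $\hat\beta\hat\alpha^+:\Th(\xi;(0,\infty)\times U)\to\Th(\xi;R)$ is a homotopy equivalence.}

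This map is well defined, because $\hat\beta\hat\alpha$ is constant. It globalizes the chart $\beta\alpha^+$. The manifolds $W^u$ and $W^s$ meet exactly along $X$, and they do so transversally. By Lemma \ref{lem:fibre}, $\beta\alpha^+$ is regular. Its zero set is the graph $\{(x,c-a,\rho(x)):x\in X\}$, on which $\ev$ is the identity of $X$.

Identify $\xi\times(0,\infty)\times U$ with $\xi\times R$ by translating in $U$ and reparametrizing $(0,\infty)$, so that the graph becomes the zero section. The framing is then a bundle automorphism of $\xi\oplus\underline R$. This automorphism is itself a chart with the same zero set, evaluation map and framing. By Lemmas \ref{lem:charts} and \ref{lem:global}, $\hat\beta\hat\alpha^+$ is homotopic to the homeomorphism of Thom spaces which it induces.

\smallskip\noindent\emph{Step 3: conclusion.}

Since $\hat\beta$ is constant over $Y'$, we have maps of homotopy cofibres
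\[ \cof\big(\sT(Y'')\to\sT(Y)\big)\xrightarrow{\ \overline\Theta\ }\cof\big(\sT(Y')\to K\big)\xrightarrow{\ \overline\Psi\ }\cof\big(\sT(Y')\to\sT(Y)\big)\xrightarrow{\ \overline\beta\ }\Th(\xi;R). \]
The composite $\overline\Psi\,\overline\Theta$ is an equivalence by Step 1. The second cofibre is equivalent to $K/\sT(Y')=\Th(\xi;(0,\infty)\times U)$, so $\overline\beta\,\overline\Psi$ is an equivalence by Step 2.

Thus $\overline\Psi$ has both a right and a left inverse. It is therefore an equivalence, and so is $\overline\Theta$. The restriction $\Theta:\sT(Y'')\to\sT(Y')$ is an equivalence too. Comparing cofibre sequences of $G$-spectra shows that $\Theta$ is a stable equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:indep}, we may compute the realization with
\[ \hat\phi_{ij}=\hat\beta_j\hat\gamma_{j+1}\cdots\hat\gamma_{i-1}\hat\alpha_i. \]
Define
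\[ \ell_k:\Th(\nu|_{Y_k};\partial O_{k+1}\times U_{\le k})\longrightarrow C_k \]
as follows. On the face $\lambda_0=0$ it is constant. On the face $\lambda_j=0$, for $1\leq j\leq k$, it is the map $\hat\beta_j\hat\gamma_{j+1}\cdots\hat\gamma_k$ to $E_j\wedge S^{R_{kj}}$. On the intersection of two faces $j>j'\geq 1$, the two values differ by an application of $\hat\phi_{jj'}$, so they agree in $C_k$. On the intersection with $\lambda_0=0$, the value is the base point of $C_k$.

Two facts follow directly from the formulas.
\begin{enumerate}
\item The attaching map of $E_k$ is $\ell_{k-1}\hat\alpha_k$.
\item The map $\ell_k$ equals $\hat\beta_k$ on $\{0\}\times O_k$, and equals $\ell_{k-1}\hat\gamma_k$ on $[0,\infty)\times\partial O_k$.
\end{enumerate}

Identify $[0,\infty)\times\partial O_k$ with $O_k$ by $(\mu,y)\mapsto y+\mu(1,\dots,1)$. Then $\partial O_{k+1}=L\times\partial O_k$, so inductively $\partial O_{k+1}=\bR^k$. In particular, the domain of $\ell_k$ is $\Th(\nu|_{Y_k};R_{k0})$.

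Let $K'$ and $\Theta'$ be $K$ and $\Theta$ with the coordinates $\partial O_k\times U_{\le k-1}$ carried along. By (1), $C_k$ is the mapping cone of $\ell_{k-1}\hat\alpha_k$. So $\ell_{k-1}$ induces a map of mapping cones $K'\to C_k$. By (2), $\ell_k$ is the composite
\[ \Th(\nu|_{Y_k};R_{k0})\xrightarrow{\ \Theta'\ }K'\longrightarrow C_k. \]
The first map is a stable equivalence by Proposition \ref{prop:local}. The second is one if $\ell_{k-1}$ is. Since $\ell_0$ is a map between points, every $\ell_k$ is a stable equivalence.

By the last assertion of Proposition \ref{prop:local}, the restriction of $\ell_k$ over $\{f\leq a_{k-1}\}\simeq Y_{k-1}$ is homotopic to $\ell_{k-1}\wedge S^{R_k}$. Desuspending and choosing these homotopies gives an equivalence between the sequences $\Sigma^\infty Y_k^\nu$ and $|\cM|_k$.

Finally, if there are infinitely many critical values, then $N$ is the increasing union of the open sets $Y_k$. If there are finitely many, the last inclusion $Y_k\subset N$ is a homotopy equivalence. In both cases $\hocolim_k\Sigma^\infty Y_k^\nu\simeq N^\nu$. \qed

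\begin{rk}
For a closed subgroup $G'\subset G$, the $G'$-fixed parts of the charts form a Kuranishi flow category. Its morphisms are the broken trajectories in $N^{G'}$. It is realized by the spaces $C_k^{G'}$, so it computes the geometric fixed points $\Phi^{G'}|\cM|\simeq(N^{G'})^{\nu^{G'}}$.
\end{rk}

\subsection{Smooth flow categories do not suffice}
Let $G$ be non-trivial, and let $W$ be a non-trivial irreducible real representation. Let $N$ be the unit sphere in $\bC\oplus W$, where $G$ acts trivially on $\bC$. Put
\[ f(z,w)=(1+2|w|^2)\operatorname{Re}(z^2). \]

\begin{thm}\label{thm:sharp}
The function $f$ is Morse--Bott. Let $\cM$ be any smooth framed $G$-equivariant flow category in the sense of \cite{CK}, with object space $\operatorname{crit}(f)$ and with the index bundles of $f$ as framing bundles. Then $|\cM|$ is not equivalent to $\Sigma^\infty N_+$ as a genuine $G$-spectrum.
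\end{thm}

The morphism spaces, the index function and the framing isomorphisms of $\cM$ are arbitrary here.

\begin{proof}
With $z=re^{i\theta}$ we have $f=r^2(3-2r^2)\cos2\theta$. There are three families of critical points.
\begin{itemize}
\item The unit sphere $S(W)$, at $r=0$. The leading normal term is $3\operatorname{Re}(z^2)$.
\item Four copies of $S(W)$, at $r^2=3/4$ and $\sin2\theta=0$. The second derivatives in $r$ and $\theta$ are non-zero, and the mixed one vanishes.
\item Four points, at $r=1$ and $\sin2\theta=0$. Near them $f=(1+|w|^2-2|w|^4)\cos2\theta$.
\end{itemize}
All of these are non-degenerate. Only the last four points are fixed by $G$. Their index representations are $\bR,\bR,W,W$.

Suppose that $\cM$ has a $G$-fixed morphism $p$. Its endpoints $x,y$ are among these four points. The framing gives
\[ V_x=T_p\cM(x,y)+\bR+V_y\quad\text{in }RO(G). \]
So $V_x$ contains $\bR\oplus V_y$. This is impossible when $V_x$ and $V_y$ each equal $\bR$ or $W$. Hence $\cM$ has no fixed morphisms.

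The structure maps of the associated $\cJ$-module factor through Thom spaces over the morphism spaces. They are therefore constant on $G$-fixed points, and
\[ \Phi^G|\cM|\simeq\bS^1\vee\bS^1\vee\bS^0\vee\bS^0. \]
Its homology has rank four. On the other hand, $N^G$ is a circle, so the homology of $\Phi^G\Sigma^\infty N_+$ has rank two.
\end{proof}

\section{Closed geodesics and the equivariant Viterbo isomorphism}

Let $Q$ be a closed Riemannian manifold of dimension $n$, with isometry group $I$, and let $G=O(2)\times I$. Embed $Q$ equivariantly in a representation $W$ of $I$. Then $\Lambda Q=H^1(S^1,Q)$ is an invariant submanifold of the Hilbert representation $H^1(S^1,W)$. So it is a $G$-manifold in our sense.

We use the following classical facts \cite[Chapters 1 and 2]{Kl}. The natural $H^1$-metric on $\Lambda Q$ is invariant and complete. The energy $E$ is smooth, invariant, and satisfies the Palais--Smale condition. At a critical point, its Hessian is the identity plus a compact operator.

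Hence Assumption \ref{assump} holds whenever $E$ is Morse--Bott. This is the case for bumpy metrics, which are generic \cite{An}, and for compact symmetric spaces \cite{Zi}. Let $\cM_E$ be the resulting Kuranishi flow category, with $\nu=0$.

\begin{thm}\label{thm:loops}
If $E$ is Morse--Bott, then $|\cM_E|\simeq\Sigma^\infty\cL Q_+$ as genuine $O(2)\times I$-spectra. Suppose in addition that $Q$ is stably framed, and give $T^*Q$ the induced background framing. Then
\[ SH_S(T^*Q,\bS)\simeq ES^1_+\wedge\Sigma^n|\cM_E| \]
as genuine $S^1$-spectra.
\end{thm}
\begin{proof}
A compact family of continuous loops can be smoothed by convolving with a narrow even bump function and projecting back to $Q$. This operation commutes with $G$. So $\Lambda Q\to\cL Q$ is a weak equivalence on the fixed points of every closed subgroup. The first claim now follows from Theorem \ref{thm:main}.

For the induced background framing, the Gauss map of the zero section is constant. So the twisting bundle $W_{mas}$ of \cite{CK} pulls back to zero. Then \cite[Theorems 6.1 and 6.2]{CK} give a map of genuine $S^1$-spectra
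\[ SH_S(T^*Q,\bS)\to\Sigma^{\infty+n}\cL Q_+ \]
which is an equivalence of underlying spectra. It becomes a genuine equivalence after smashing with $ES^1_+$.

The objects of the flow categories defining $SH_S$ are free $S^1$-orbits, so $SH_S$ is built from free cells. Therefore $ES^1_+\wedge SH_S\simeq SH_S$, and the second claim follows.
\end{proof}

\section{Gluing}\label{sec:gluing}

In this section we prove Proposition \ref{prop:gluing}. The sets in its statement are defined by the flow, so they are invariant. We may therefore work in local coordinates and ignore the group.

\subsection{Coordinates near a critical manifold}
Fix $x_0\in X$. We use the strong stable manifold theorem with parameters, in the following form. For $x\in X$ near $x_0$, the trajectories which converge exponentially to $x$ in forward time sweep out a local submanifold tangent to $V_x^+$, and it depends smoothly on $x$. The same holds in backward time, with $V_x$ in place of $V^+_x$. This is the implicit function theorem on a space of exponentially decaying half trajectories, with $x$ as a parameter; compare \cite[Appendix A]{AuB}.

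Let $\theta^s(x,w)$ and $\theta^u(x,v)$ parametrize these submanifolds in a linear chart. Then $\theta^s(x,w)+\theta^u(x,v)-\theta^s(x,0)$ defines coordinates
\[ z=(x,v,w)\in T_{x_0}X\oplus V_{x_0}\oplus V^+_{x_0}. \]
Only $w$ can be infinite dimensional. Write $-\nabla f=\Xi=(\Xi_x,\Xi_v,\Xi_w)$. Then $\Xi_v$ and $\Xi_x$ vanish on $\{v=0\}$, while $\Xi_w$ and $\Xi_x$ vanish on $\{w=0\}$.

Let $B=\{|x|,|v|,|w|\leq\epsilon\}$. There are $\sigma,C>0$ such that the following hold on $B$ for all small $\epsilon$:
\begin{gather*}
\partial_v\Xi_v\geq\sigma,\qquad\partial_w\Xi_w\leq-\sigma,\qquad|\Xi_x|\leq C|v||w|,\\
\|D\Xi-\operatorname{diag}(0,\partial_v\Xi_v,\partial_w\Xi_w)\|\leq C(|v|+|w|),\\
C^{-1}|w|^2-C|v|^2\leq f-c\leq C|w|^2-C^{-1}|v|^2.
\end{gather*}
The first two inequalities are between quadratic forms. Below, $C$ may increase from line to line. A trajectory $z:[0,T]\to B$ satisfies
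\begin{equation}\label{eq:decay}
\begin{gathered}
|v(t)|\leq|v(T)|e^{-\sigma(T-t)},\qquad|w(t)|\leq|w(0)|e^{-\sigma t},\\
|x(t)-x(0)|\leq C\epsilon^2Te^{-\sigma T}.
\end{gathered}
\end{equation}

Let $B'\subset B$ be a much smaller box. A forward trajectory from $B'$ either has $v=0$, or leaves $B$ through $|v|=\epsilon$. In the second case $f$ has dropped below $\inf_{B'}f$ by then, so the trajectory never returns to $B'$. The corresponding statement holds in backward time. Consequently:
\begin{equation}\label{eq:box}
\text{a trajectory segment with both ends in $B'$ stays in $B$.}
\end{equation}
Moreover, $W^s\cap B'=\{v=0\}\cap B'$ and $W^u\cap B'=\{w=0\}\cap B'$, and both limit maps are given by the coordinate $x$.

\begin{proof}[Proof of Proposition \ref{prop:gluing}(1)]
By the Palais--Smale condition, a forward trajectory accumulates at a critical point, and $f$ tends to the corresponding critical value. The trajectory enters the box $B'$ around that point. It cannot then leave $B$, so it converges.

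The flow transports the local descriptions of $W^s$ and $W^u$, and \eqref{eq:decay} gives the deformation retractions. The set $W^s$ is closed in $Y$, because it is defined by $f(\varphi_Tp)\geq c$ for all $T\geq0$. The set $\overline W^u$ is compact, because the compact boundary of a local unstable manifold of $X$ flows below the level $a^-$ in bounded time.
\end{proof}

\subsection{The boundary value problem}
\begin{lem}\label{lem:bvp}
Let $\epsilon$ be small. For $y=(x,v,w)$ with $|x|,|v|,|w|<\epsilon/2$, and for $T>0$, there is a unique trajectory $z:[0,T]\to B$ with
\[ x(0)=x,\qquad v(T)=v,\qquad w(0)=w. \]
The map $F(y,\lambda)=(F_x,F_v,F_w)=(x(T)-x,\ v(0),\ w(T))$ is smooth, and it extends smoothly by $0$ to $\lambda=0$.
\end{lem}
\begin{proof}
\emph{A linear estimate.} Let $z,z':[0,T]\to B$ be trajectories, possibly equal. Let $M(t)$ be the average of $D\Xi$ over the segment from $z(t)$ to $z'(t)$. Write $M=M_0+M_1$, where $M_0$ consists of the $vv$ and $ww$ blocks. By \eqref{eq:decay}, $\int_0^T\|M_1\|\,dt\leq C\epsilon$, uniformly in $T$.

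Suppose $\dot\zeta=M\zeta+r$. Integrate $\zeta_x$ and $\zeta_w$ forwards, and $\zeta_v$ backwards. In these directions $M_0$ does not increase norms. For small $\epsilon$ we can absorb the term $M_1\zeta$, and we get
\begin{equation}\label{eq:linear}
\sup|\zeta|\leq C\Big(|\zeta_x(0)|+|\zeta_v(T)|+|\zeta_w(0)|+\int_0^T|r|\,dt\Big),
\end{equation}
with $C$ independent of $T$.

\emph{Existence and uniqueness.} Uniqueness follows by taking $\zeta=z-z'$. Now fix $x,w,T$. Consider the open set of values $v(0)$ for which the trajectory stays in the interior of $B$ and $|v(T)|<\epsilon/2$. It contains $0$.

On this set, the finite dimensional map $v(0)\mapsto v(T)$ is a local diffeomorphism, by \eqref{eq:linear}. It is proper as a map to the open ball of radius $\epsilon/2$, because \eqref{eq:decay} keeps the trajectories away from $\partial B$. So it is onto. The implicit function theorem gives smooth dependence on $(y,T)$.

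\emph{Smoothness at $\lambda=0$.} Fix $y_0$ and an integer $d$. The trajectories with data $y_0$, for all $T$, have relatively compact union. Indeed, their initial points lie in a compact set, $x$ and $v$ are finite dimensional, and $w(t)$ is uniformly small for large $t$.

By \eqref{eq:linear}, the trajectories with data $y$ lie within $C|y-y_0|$ of this union. Hence, for $y$ in some ball around $y_0$, the derivatives of $\Xi$ up to order $2d$ are uniformly bounded along them.

Put $\tilde z(\tau)=z(\tau T)$, so that $\partial_\tau\tilde z=T\,\Xi(\tilde z)$ on $[0,1]$. Let $\zeta$ be a derivative of $\tilde z$ with respect to $(y,T)$, of order at most $2d$. It has bounded boundary data and satisfies
\[ \partial_\tau\zeta=T\,D\Xi(\tilde z)\zeta+r. \]
Here $r$ is a polynomial in $T$, in the derivatives of $\Xi$, and in the derivatives of $\tilde z$ of lower order. By \eqref{eq:linear} and induction, $\zeta$ grows at most polynomially in $T$. So the derivatives of $F$ in $(y,T)$ up to order $2d$ grow at most polynomially.

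On the other hand, $|F|\leq Ce^{-\sigma T/2}$ by \eqref{eq:decay}. On concentric balls of fixed radius in $(y,T)$, we have the interpolation inequality
\[ \|F\|_{C^d}\leq C\,\|F\|_{C^0}^{1/2}\,\|F\|_{C^{2d}}^{1/2}, \]
with the left side taken on the smaller ball. It follows from the one variable inequality by restricting to line segments and polarizing. So all derivatives of $F$ up to order $d$ decay exponentially in $T$.

Changing variables from $T$ to $\lambda$ introduces only polynomial factors in $T$. Thus the extension by zero is $C^d$ near $(y_0,0)$. Since $d$ and $y_0$ were arbitrary, it is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gluing}(2)]
For $\lambda>0$, the set $\cF$ is open in the graph of the flow. Let $(p,0,q)\in\cF$, and take the boxes around $x_0=\pi^s(p)=\pi^u(q)$. Choose $\tau$ such that $\varphi_\tau(p)$ and $\varphi_{-\tau}(q)$ lie in the interior of $B'$. The map
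\[ (p',\lambda,q')\mapsto\big(\varphi_\tau(p'),\ \lambda/(1-2\tau\lambda),\ \varphi_{-\tau}(q')\big) \]
is a local diffeomorphism near $(p,0,q)$, and it replaces $T$ by $T-2\tau$. By \eqref{eq:box} and Lemma \ref{lem:bvp}, it locally identifies $\cF$ with the set of points
\[ \big((x,F_v,w),\ \lambda,\ (x+F_x,v,F_w)\big). \]
This is a smooth graph over the coordinates $(x,v,w,\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gluing}(3)]
Let $(p_n,\lambda_n,q_n)\in\overline\cF$ with $p_n\to p\in Y$. We pass to subsequences freely. If $\lambda_n$ is bounded away from $0$, continuity of the flow gives a limit. If $\lambda_n=0$ for all $n$, part (1) gives one.

It remains to treat finite times $T_n\to\infty$, in which case $\liminf f(q_n)\geq a^-$. Then $p\in W^s$. Otherwise its trajectory, and hence those of the $p_n$, would fall below some level less than $a^-$ in bounded time.

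Take the boxes around $x_0=\pi^s(p)$, and choose $\tau$ with $\varphi_\tau(p)$ in the interior of $B'$. Let $T_n'\leq T_n$ be maximal such that $\varphi_t(p_n)\in B$ for $\tau\leq t\leq T_n'$. Then $T_n'\to\infty$. By \eqref{eq:decay}, the points $\varphi_{T_n'}(p_n)$ converge to a point $q'=(0,v,0)$ on the unstable manifold of $x_0$.

If $T_n'=T_n$ for all $n$, we are done. If $T_n'<T_n$ for all $n$, then $|v|=\epsilon$. The trajectory of $q'$ then falls below $a^-$, so $T_n-T_n'$ is bounded. Hence $q_n$ converges to a point $q$ on the trajectory of $q'$ with $f(q)\geq a^-$, and $(p,0,q)\in\overline\cF$.
\end{proof}

\appendix
\section{Equivariant tools on Hilbert manifolds}\label{app}

The following facts are standard for smooth actions in finite dimensions. We indicate why they hold for the $G$-manifolds of Section \ref{sec:cats}.

\smallskip\noindent\textbf{(A1) Tubular neighbourhoods and collars.} These are constructed from exponential maps and gradient flows of invariant data, so they are equivariant. Their domains can be taken invariant because $G$ is compact. In particular, a $G$-manifold is a smooth equivariant neighbourhood retract of its Hilbert representation.

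\smallskip\noindent\textbf{(A2) Patching and averaging.} Separable Hilbert manifolds have smooth partitions of unity. The average over $G$ of a smooth map to a Hilbert representation is smooth. Indeed, orbits are compact, so each derivative of the map is bounded near a given orbit. The corresponding derivatives of its translates are then locally bounded uniformly over $G$, and one may differentiate under the integral.

It follows that a continuous equivariant isomorphism of smooth $G$-bundles, which is smooth on the boundary, is homotopic relative to the boundary to a smooth one.

\smallskip\noindent\textbf{(A3) Neighbourhood extension.} An equivariant map from a closed invariant subset of a metrizable $G$-space to a $G$-manifold extends equivariantly to a neighbourhood. To see this, extend it as a map to the Hilbert representation by Dugundji's theorem, average, and retract by (A1).

\smallskip\noindent\textbf{(A4) Homotopy invariance.} A $G$-bundle of finite rank over $Y\times[0,1]$, with $Y$ metrizable, is isomorphic to a pullback from $Y$ \cite{La}. Hence an isomorphism of $G$-bundles over an equivariant strong deformation retract extends to the whole space, uniquely up to homotopy.

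\end{document}
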